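\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vt}{\vartheta}
\newcommand{\lm}{\lambda_{\max}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Sharp well-posedness in Lorenz gauge]{The sharp regularity threshold for the space-time Monopole equation in Lorenz gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bournaveas and Candy proved that the space-time Monopole equation in Lorenz gauge is locally well-posed in $H^s(\RR^2)$ for $s>\frac14$. We extend this to the endpoint space $B^{1/4}_{2,1}$, and to all $s>0$ with $s+\frac\sigma2>\frac14$ when the data have $\sigma$ angular derivatives. Half an angular derivative thus gives the whole subcritical range $s>0$. For every non-abelian Lie algebra we show that these conditions are optimal. In particular there is norm inflation in $H^s$ for every $s\le\frac14$.
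\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak g$ be a real matrix Lie algebra. A connection $A=A_\alpha dx^\alpha$ and a Higgs field $\phi$, with $A_\alpha,\phi:\RR^{1+2}\to\mathfrak g$, solve the space-time Monopole equation if
\begin{equation}\label{mono}
F_A=\ast D_A\phi .
\end{equation}
Here $F_A$ is the curvature, $D_A\phi=d\phi+[A,\phi]$, and $\ast$ is the Hodge star of Minkowski space. The equation is due to Ward \cite{Ward}. It is an integrable reduction of the anti-self-dual Yang-Mills equations, and we refer to \cite{DTU} for a survey. We work in the Lorenz gauge
\begin{equation}\label{lorenz}
\p^\alpha A_\alpha=0 .
\end{equation}

The scaling $(\phi,A)\mapsto\lambda(\phi,A)(\lambda t,\lambda x)$ preserves the $L^2$ norm of the data, which suggests local well-posedness in $H^s$ for all $s>0$. The range $s>\frac14$ was obtained by Czubak \cite{Czubak} for small data in the Coulomb gauge, and by Bournaveas and Candy \cite{BC} for large data in the Lorenz gauge. The examples of Zhou \cite{Zhou} for general null form equations indicate that iteration fails below $\frac14$. They do not decide whether the Monopole equation itself is well-posed there, and \cite[Remark 1]{BC} raises the possibility that its further structure removes the restriction. Later, Tesfahun \cite{Tesfahun} came arbitrarily close to scaling in Fourier-Lebesgue spaces with exponent near $1$; see also Grigoryan and Nahmod \cite{GN}. For the related Chern-Simons-Dirac system, Cho and Hong \cite{CH} treated data in $B^{1/4}_{2,1}$ and showed that the flow is not $C^2$ in $H^s$ for $s<\frac14$. To our knowledge, $s>\frac14$ has remained the best result for \eqref{mono} in $L^2$-based spaces.

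We determine the optimal range in a scale of spaces that also measures angular regularity. Let $\Omega=x_1\p_2-x_2\p_1$ and $\Lambda_\Omega=(1-\Omega^2)^{1/2}$. Let $P_\lambda$ and $P_{<1}$ be the Fourier projections to $\lambda\le|\xi|<2\lambda$ and $|\xi|<1$. Throughout the paper $0\le\sigma<1$ and $1\le q<\infty$, and
\[
\|f\|_{B^{s,\sigma}_q}=\|\Lambda_\Omega^\sigma P_{<1}f\|_{L^2}+\Big(\sum_{\lambda\ge1\text{ dyadic}}\lambda^{sq}\|\Lambda_\Omega^\sigma P_\lambda f\|_{L^2}^q\Big)^{1/q}.
\]
Thus $B^{s,0}_q$ is the Besov space $B^s_{2,q}$, and $B^{s,0}_2=H^s$. Angular derivatives do not affect the scaling.

\begin{theorem}\label{lwp}
Let $s>0$. Assume that $s+\frac\sigma2>\frac14$, or that $s+\frac\sigma2=\frac14$ and $q=1$. For every $D>0$ there is $T>0$ such that, for all data with $\|(\phi,A)(0)\|_{B^{s,\sigma}_q}\le D$, the system \eqref{mono}--\eqref{lorenz} has a solution
\[
(\phi,A)\in C([-T,T],B^{s,\sigma}_q).
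\]
The solution map is Lipschitz on this ball. If the data also lie in $H^{s'}$ with $s'\ge s$, then $(\phi,A)\in C([-T,T],H^{s'})$. In particular the solution is the unique limit of smooth solutions.
\end{theorem}

\begin{theorem}\label{ill}
Let $\mathfrak g$ be non-abelian. Assume that $s<0$, or that $s+\frac\sigma2<\frac14$, or that $s+\frac\sigma2=\frac14$ and $q>1$. For every $\epsilon>0$ there are $0<T\le\epsilon$ and a smooth solution of \eqref{mono}--\eqref{lorenz} on $[0,T]$, with Schwartz data, such that
\[
\|(\phi,A)(0)\|_{B^{s,\sigma}_q}<\epsilon,\qquad \|(\phi,A)(T)\|_{B^{s,\sigma}_q}>\epsilon^{-1}.
\]
\end{theorem}

For non-abelian $\mathfrak g$ the problem is therefore locally well-posed in $H^s$ \emph{if and only if} $s>\frac14$, and in $B^{1/4}_{2,q}$ if and only if $q=1$. On the other hand, Theorem \ref{lwp} covers every $s>0$ once $\sigma\ge\frac12$. This includes rotationally symmetric data in $H^s$.

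\begin{remark}
The two theorems decide every $(s,\sigma,q)$ except the scale-critical cases $s=0$ with $\sigma>\frac12$ or $(\sigma,q)=(\frac12,1)$, which we leave open. Theorem \ref{ill} is a statement about the Lorenz gauge. For $s\ge0$ the wave that grows in our construction is polarised in the gauge direction, and we make no claim about other gauges.
\end{remark}

The main difficulty in Theorem \ref{lwp} is a low frequency factor, far from the light cone, that acts as a potential on a high frequency wave. Such terms call for norms beyond $X^{s,b}$, as in Klainerman-Tataru \cite{KT} and Machedon-Sterbenz \cite{MS}. We control them by integrating the Fourier transform along null lines. This is related to the null frame spaces of Tataru \cite{Tataru}. It is effective here because these integrals turn convolutions into convolutions, and because every translate of the cone is ruled by null lines. The use of angular regularity to approach scaling follows Sterbenz \cite{Sterbenz}; see also \cite{Hong,HKO}.

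For Theorem \ref{ill} we send a high frequency wave through a small pure gauge solution that concentrates along a light ray. Concentration along a ray also drives the counterexamples of Lindblad \cite{Lindblad}. We justify the approximation by geometric optics in the Wiener algebra, in the manner of \cite{JMR}.

\subsection*{Notation}
We write $a\lesssim b$ for $a\le Cb$, and $a\sim b$ if $a\lesssim b\lesssim a$. The spatial and space-time Fourier transforms are $\widehat f(\xi)$ and $\widetilde U(\zeta)$, where $\zeta=(\tau,\xi)$. The letters $F,G,H$ denote nonnegative functions of $\zeta$. Frequencies $\lambda,\mu$ range over $2^{\mathbb Z}$. We write $F_\lambda$ for the restriction of $F$ to $\lambda\le|\xi|<2\lambda$, and $F_{\le\lambda}=\sum_{\mu\le\lambda}F_\mu$. We use freely the classical theory of smooth solutions of semilinear symmetric hyperbolic systems: local well-posedness in $H^2$, finite speed of propagation, and persistence of regularity while the solution is bounded.

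\section{Preliminaries}

\subsection{The system and its null structure}
As in \cite{BC}, put
\[
U=(u_1,u_2,v_1,v_2)=(A_0+A_1,\ \phi+A_2,\ A_0-A_1,\ \phi-A_2).
\]
Then \eqref{mono}--\eqref{lorenz} is equivalent to
\begin{equation}\label{sys}
\begin{aligned}
\p_tu_1-\p_1u_1-\p_2u_2&=\tfrac12\big([u_1,v_1]+[u_2,v_2]\big),\\
\p_tu_2+\p_1u_2-\p_2u_1&=[u_2,u_1],\\
\p_tv_1+\p_1v_1+\p_2v_2&=-\tfrac12\big([u_1,v_1]+[u_2,v_2]\big),\\
\p_tv_2-\p_1v_2+\p_2v_1&=[v_2,v_1].
\end{aligned}
\end{equation}
We write this as $\p_tU-\cA(\nabla)U=N(U,U)$ with $N$ symmetric and bilinear. The matrix $\cA(\xi)$ is real symmetric and $\cA(\xi)^2=|\xi|^2$. Hence $\Pi_\omega=\frac12(1+\cA(\omega))$ is a projection for each $\omega\in S^1$.

Let $R_h$ be the rotation through the angle $h$, acting on $\phi,A_0$ as scalars and on $(A_1,A_2)$ as a vector field. It commutes with $\cA(\nabla)$ and with $N$. For $\omega=(1,0)$ the range of $\Pi_\omega$ is $\{u_2=v_1=0\}$, where the right side of \eqref{sys} vanishes. Polarising and rotating gives the null condition
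\begin{equation}\label{null}
N(\Pi_\omega U,\Pi_\omega V)=0\qquad\text{for all }\omega\in S^1 .
\end{equation}

For a frequency $\zeta$ define
\[
\kappa=\operatorname{sgn}(\tau)|\xi|,\qquad m=1+|\tau-\kappa|,\qquad \omega(\zeta)=\xi/\kappa .
\]
The modulation $m$ and the direction $\omega(\zeta)$ are even in $\zeta$. If $\zeta_0=\zeta_1+\zeta_2$, let $\theta_{ij}=|\omega(\zeta_i)-\omega(\zeta_j)|$ and $m_{\max}=\max_j m_j$. We have $|\kappa_0-\kappa_1-\kappa_2|\le3m_{\max}$ and $|\xi_1||\xi_2|\theta_{12}^2=|(\kappa_1+\kappa_2)^2-\kappa_0^2|$. By symmetry, whenever $\{i,j,l\}=\{0,1,2\}$,
\begin{equation}\label{angles}
|\xi_i||\xi_j|\theta_{ij}^2\lesssim m_{\max}\min\big(|\xi_i|+|\xi_j|,\ m_{\max}+|\xi_l|\big).
\end{equation}

Each $\omega\in S^1$ determines coordinates
\[
r=\omega\cdot\xi,\qquad y=\omega^\perp\cdot\xi,\qquad z=\tau-\omega\cdot\xi .
\]
The null lines of direction $\omega$ are the lines on which $(z,y)$ is constant. With $\theta=|\omega(\zeta)-\omega|$ we have
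\begin{equation}\label{coords}
z=\tau-\kappa+\tfrac12\kappa\theta^2,\qquad |y|\le|\xi|\theta .
\end{equation}
Define
\[
g_\omega(\zeta)=\min\Big(1,\frac{1+|z|+|y|}{|\xi|}\Big),\qquad \nu(\zeta_1,\zeta_2)=\inf_{\omega}\big(g_\omega(\zeta_1)+g_\omega(\zeta_2)\big).
\]
From \eqref{coords},
\begin{equation}\label{gbound}
1+|z|+|\xi|g_\omega^2\lesssim m+|\xi|\theta^2 .
\end{equation}
Choosing $\omega=\omega(\zeta_1)$ and using \eqref{angles}, we find for $|\xi_1|\lesssim|\xi_2|$ that
\begin{equation}\label{nubound}
|\xi_1|\nu^2\lesssim|\xi_1|\theta_{12}^2+m_1+m_2\lesssim m_{\max}.
\end{equation}
We shall estimate $U$ and $N$ through the positive quantities
\[
U^\sharp=|\widetilde U|+m^{-1}|(\tau-\cA(\xi))\widetilde U|,\qquad
\cQ(F,G)(\zeta_0)=\int\nu(\zeta_1,\zeta_2)F(\zeta_1)G(\zeta_2)\,d\zeta_1 ,
\]
where $\zeta_2=\zeta_0-\zeta_1$.

\begin{lemma}\label{nulllem}
We have $|\widetilde{N(U,V)}|\lesssim\cQ(U^\sharp,V^\sharp)$.
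\end{lemma}

\begin{proof}
Use the identity $\tau-\cA(\xi)=z+2r(1-\Pi_\omega)-y\cA(\omega^\perp)$ together with $m\le1+|z|+|y|$ and $|\xi|\le|r|+|y|$. This gives $|(1-\Pi_\omega)\widetilde U|\lesssim g_\omega U^\sharp$ for every $\omega$. Now apply \eqref{null}.
\end{proof}

\subsection{Function spaces}
Fix $0\le\gamma<\frac12$ and set
\[
s_0=\tfrac14-\tfrac\gamma2,\qquad \tfrac1p=\tfrac12-\gamma,\qquad \delta=\tfrac{s_0}{16},\qquad b=\tfrac12+\delta .
\]
The letter $k$ denotes one of the exponents $2,p$, and $\bar k$ denotes the other. Define $k^*$ by $1/k^*+1/\bar k=\frac12$, so that $2^*=1/\gamma$ and $p^*=\infty$. Let
\[
\|F\|_{X^a_k}=\Big\|\Big(\int_\RR\int_0^\infty m^{2a}F(\tau,\rho\omega)^2\rho\,d\rho\,d\tau\Big)^{1/2}\Big\|_{L^k_\omega(S^1)},\qquad X^a=X^a_2 .
\]
Let $\Gamma_\omega(\vt)=\{|y|\le\vt|\xi|\}$ be the double sector about $\omega$. H\"older's inequality (for $k=p$) and Young's inequality (for $k=2$) give, for all $\vt>0$,
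\begin{equation}\label{sector}
\big\|\,\|\one_{\Gamma_\omega(\vt)}F\|_{X^a}\big\|_{L^{k^*}_\omega}\lesssim\vt^\gamma\|F\|_{X^a_k}.
\end{equation}

We write $\cX_\omega F(z,y)=\int F\,dr$ for the integral of $F$ over a null line. It satisfies $\cX_\omega(F*G)=\cX_\omega F*\cX_\omega G$. To a frequency $\lambda$ and a number $Q\in\{1,4,16,\dots\}$ we always attach the angle and the width
\[
\vt=(Q/\lambda)^{1/2},\qquad W=(Q\lambda)^{1/2}.
\]
With $c_0=2^{-7}$, define
\begin{align*}
\fa_\omega(F_\lambda)&=\sup_Q\ Q^{8\delta}\vt^{-1/2}\|\one_{\Gamma_\omega(\vt)}F_\lambda\|_{X^b},\\
\fb_\omega(F_\lambda)&=\sup_{Q\le4\lambda}\ \operatorname*{ess\,sup}_{|z|\le c_0Q}\ Q^{1+2\delta}W^{-1/2}\|\cX_\omega F_\lambda(z,\cdot)\|_{L^2(W/4\le|y|\le2W)},
\end{align*}
and $\fc_\omega=\fa_\omega+\fb_\omega$. By \eqref{coords}, on the lines that occur in $\fb_\omega$ we have
\begin{equation}\label{elliptic}
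m\ge \frac{y^2}{2|\xi|}-|z|\gtrsim Q\qquad\text{for }\lambda\le|\xi|<2\lambda .
\end{equation}
Since $\vt^{\gamma-1/2}=(\lambda/Q)^{s_0}$ and $8\delta<s_0$, summing \eqref{sector} in $Q$ gives
\begin{equation}\label{abound}
\|\fa_\omega(F_\lambda)\|_{L^{k^*}_\omega}\lesssim\lambda^{s_0}\|F_\lambda\|_{X^b_k}.
\end{equation}

The difficult interactions lie in the set
\[
\cP=\big\{(\zeta_1,\zeta_2):\ |\xi_1|\le2^{-10}|\xi_2|,\ \ \tau_0\tau_2>0,\ \ m_1\ge4(m_0+m_2)\big\},\qquad\zeta_0=\zeta_1+\zeta_2 .
\]
On $\cP$ we have $m_1\le m_0+m_2+2|\xi_1|$, hence $m_1\lesssim|\xi_1|$ and $|\xi_1|\ge3$. Let $\|F\|_{M_k}$ be the least constant such that
\begin{equation}\label{Mdef}
\iint_\cP\Big(\frac{m_1}{|\xi_1|}\Big)^{1/2}F(\zeta_1)G_\lambda(\zeta_2)H(\zeta_0)\,d\zeta_1d\zeta_2\le\|F\|_{M_k}\|G_\lambda\|_{X^b_{\bar k}}\|H\|_{X^{1-b}}
\end{equation}
for all $\lambda,G,H$. Finally put
\[
\|F\|_{Z_k}=\sum_\lambda\|\fb_\omega(F_\lambda)\|_{L^{k^*}_\omega}+\|F\|_{M_k},\qquad
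\|F\|_{S_k}=\sum_\lambda\lambda^{s_0}\|F_\lambda\|_{X^b_k}+\|F\|_{Z_k}.
\]
These norms are monotone, rotation invariant, and satisfy Fatou's lemma. Our main estimates are the following.

\begin{theorem}\label{bilinear}
For $k\in\{2,p\}$ we have
\begin{align}
\|\cQ(F_{\le\lambda},G_\lambda)\|_{X^{b-1}}&\lesssim\min(1,\lambda)^{1/2}\|F\|_{S_k}\|G_\lambda\|_{X^b_{\bar k}},\label{Xest}\\
\|m^{-1}\cQ(F,G)\|_{Z_k}&\lesssim\|F\|_{S_k}\|G\|_{S_p}.\label{Zest}
\end{align}
Moreover, if $F=m^{-2}f(\xi)$, then
\begin{equation}\label{Lest}
\|F\|_{Z_k}\lesssim\sum_\lambda\lambda^{s_0}\|F_\lambda\|_{X^b_k}.
\end{equation}
\end{theorem}

We prove \eqref{Xest} in Section \ref{secnull}, and \eqref{Zest} and \eqref{Lest} in Section \ref{seclines}.

\subsection{Proof of Theorem \ref{lwp}, assuming Theorem \ref{bilinear}}
Choose $\gamma\le\sigma$ with $\gamma<\frac12$ so that $s_0<s$, or $s_0=s$ in the endpoint case $q=1$. In both cases
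\begin{equation}\label{embed}
\sum_{\lambda}\lambda^{s_0}\|\Lambda_\Omega^\sigma P_\lambda f\|_{L^2}\lesssim\|f\|_{B^{s,\sigma}_q}.
\end{equation}
Let $\Delta_h=R_h-1$. For a function $\varphi$ of $h$ put $[\varphi]^2=\int_{-\pi}^\pi\varphi(h)^2|h|^{-1-2\sigma}dh$ if $\sigma>0$, and $[\varphi]=0$ if $\sigma=0$. The generator of $R_h$ differs from $\pm\Omega$ by a constant skew matrix. Fourier series in $h$ therefore give $\|\Lambda_\Omega^\sigma f\|_{L^2}\sim\|f\|_{L^2}+[\|\Delta_hf\|_{L^2}]$. Define
\[
n_\lambda(U)=\|U^\sharp_\lambda\|_{X^b}+\big[\|(\Delta_hU)^\sharp_\lambda\|_{X^b}\big],
\]
and define $n_{<1}(U)$ in the same way on $|\xi|<1$. Apply the embedding $H^\sigma(S^1)\subset L^p(S^1)$ to the function of $\omega$ in the definition of $X^b_p$. By the triangle inequality for its differences, we get
\begin{equation}\label{sobolev}
\|U^\sharp_\lambda\|_{X^b_p}\lesssim n_\lambda(U).
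\end{equation}
The same holds if $U^\sharp$ is replaced by $m^{-1}|\widetilde U|$ throughout. We iterate in the Banach space $\cE\cap\cE^s$, where
\begin{align*}
\|U\|_\cE&=\sum_\lambda\lambda^{s_0}n_\lambda(U)+\|U^\sharp\|_{Z_p}+\big[\|(\Delta_hU)^\sharp\|_{Z_2}\big],\\
\|U\|_{\cE^s}&=n_{<1}(U)+\|\lambda^sn_\lambda(U)\|_{\ell^q(\lambda\ge1)}.
\end{align*}
Then $\|U^\sharp\|_{S_p}+[\|(\Delta_hU)^\sharp\|_{S_2}]\lesssim\|U\|_\cE$. Since $b>\frac12$, we also have $\cE^s\subset C(\RR,B^{s,\sigma}_q)$.

Take a real $\eta\in C_c^\infty(\RR)$ equal to $1$ on $[-1,1]$, and let $\cS f=\eta(t)e^{t\cA(\nabla)}f$. Define
\[
\widehat{\cI\Phi}(t,\xi)=\sum_\pm e^{\pm it|\xi|}\int K(t,\tau\mp|\xi|)\,\Pi_{\pm\xi/|\xi|}\widetilde\Phi(\tau,\xi)\,\frac{d\tau}{2\pi},
\]
where $K(t,c)=\eta(t)(e^{itc}-1)/(ic)$ for $|c|\le1$, and $K(t,c)=(e^{itc}-\eta(t))/(ic)$ for $|c|>1$. For $|t|\le1$ this is the Duhamel integral of $\Phi$. Both operators commute with $R_h$. Taking the Fourier transform in $t$, and using $1+|\tau\mp|\xi||\ge m$, we obtain
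\begin{equation}\label{duhamel}
(\cS f)^\sharp\lesssim m^{-2}|\widehat f|,\qquad (\cI\Phi)^\sharp\lesssim m^{-1}|\widetilde\Phi|+m^{-2}\int m^{-1}|\widetilde\Phi|\,d\tau .
\end{equation}
The map $F\mapsto m^{-2}\int F\,d\tau$ is bounded on $X^b_k$ by Cauchy-Schwarz. Its image is controlled in $Z_k$ by \eqref{Lest}.

Let $\Phi=N(U,V)$, so that $\Delta_h\Phi=N(\Delta_hU,R_hV)+N(U,\Delta_hV)$. Apply Lemma \ref{nulllem} and \eqref{Xest}. In $\Delta_h\Phi$, give the exponent $2$ to the factor carrying $\Delta_h$ and the exponent $p$ to the other. In $\Phi$ itself, give the exponent $p$ to the lower frequency. By \eqref{sobolev},
\begin{equation}\label{tame}
n_\mu(\cI\Phi)\lesssim\sum_{\lambda\gtrsim\mu}\min(1,\lambda)^{1/2}\big(\|U\|_\cE\,n_\lambda(V)+\|V\|_\cE\,n_\lambda(U)\big).
\end{equation}
The same bound holds for $n_{<1}(\cI\Phi)$, with the sum over all $\lambda$. For the $Z$ norms, use \eqref{Zest} with $k=p$ for $\Phi$ and with $k=2$ for $\Delta_h\Phi$. The last term of \eqref{duhamel} is handled by \eqref{Lest} and the variant of \eqref{sobolev} noted above. As $s_0,s>0$, we conclude that
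\begin{align*}
\|\cI N(U,V)\|_\cE&\lesssim\|U\|_\cE\|V\|_\cE,\\
\|\cI N(U,V)\|_{\cE^s}&\lesssim\|U\|_\cE\|V\|_{\cE^s}+\|U\|_{\cE^s}\|V\|_\cE .
\end{align*}

Now rescale the data to $f^T(x)=Tf(Tx)$ with $T$ dyadic. By \eqref{Lest}, \eqref{sobolev} and \eqref{embed},
\[
\|\cS f^T\|_\cE\lesssim T^{s_0}\|f\|_{B^{s,\sigma}_q},\qquad \|\cS f^T\|_{\cE^s}\lesssim\|f^T\|_{B^{s,\sigma}_q}.
\]
If $T^{s_0}D$ is small, the Picard iterates for $U=\cS f^T+\cI N(U,U)$ converge in a small ball of $\cE$. By the second bilinear estimate they also converge in $\cE^s$, and the limit is Lipschitz in $f$ in both norms. Scaling back gives the solution on $[-T,T]$.

Finally, omit the differences $\Delta_h$ in the proof of \eqref{tame}. The second bilinear estimate then holds with $\|(1+|\xi|)^{s'}U^\sharp\|_{X^b}$ in place of $\|U\|_{\cE^s}$, uniformly for $s\le s'\le s+2$. After decreasing $T$ by a fixed factor, $H^{s'}$ regularity persists for these $s'$. For larger $s'$ the solution is bounded and the classical theory applies. \qed

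\section{Null-Form estimates}\label{secnull}

We begin with product estimates. For $\gamma=0$ they are of the type found in Foschi-Klainerman \cite{FK} and Selberg \cite{Selberg}. The point here is that the angular integrability may be taken from either factor.

\begin{lemma}\label{product}
Let $F_j$ be supported in $|\xi|\sim\lambda_j$ for $j=1,2$, and let $\lambda=\min(\lambda_1,\lambda_2)$.
\begin{enumerate}
\item[(a)] If $m\sim L_j$ on the support of $F_j$, then
\[
\Big\|\int_{\theta_{12}\sim\vt}F_1(\zeta_1)F_2(\zeta_2)\,d\zeta_1\Big\|_{L^2_{\zeta_0}}\lesssim\lambda^{1/2}\vt^{-2s_0}(L_1L_2)^{1/2}\|F_1\|_{X^0_k}\|F_2\|_{X^0_{\bar k}}.
\]
For $\vt\sim1$ both norms on the right may be replaced by $L^2$ norms.
\item[(b)] $\|F_1*F_2\|_{L^2}\lesssim\lambda^{1/2+s_0}\|F_1\|_{X^b_k}\|F_2\|_{X^{1-b}_{\bar k}}$.
\item[(c)] If $F_0$ is supported in $|\xi|\gtrsim\max(\lambda_1,\lambda_2)$, then
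\[
\int F_0\,(F_1*F_2)\lesssim\lambda^{1/2+s_0}\|F_0\|_{X^0_p}\|F_1\|_{X^b}\|F_2\|_{X^{1-b}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix the signs of $\tau_1,\tau_2$, and assume $m_j\sim L_j$. Let $L_{\min}\le L_{\max}$ be these two modulations. Given $\zeta_0$ and $\xi_1$, the variable $\tau_1$ ranges over a set of measure $O(L_{\min})$. Given $\zeta_0$, the variable $\xi_1$ lies in a disc of radius $O(\lambda)$, and $\kappa_1+\kappa_2=\tau_0+O(L_{\max})$. As a function of $\xi_1$, the quantity $\kappa_1+\kappa_2$ has gradient of length $\theta_{12}$. Its level curves are ellipses or branches of hyperbolas, so they have length $O(\lambda)$ in the disc. By the coarea formula, the set of admissible $\zeta_1$ with $\theta_{12}\sim\vt$ has measure
\begin{equation}\label{fibre}
O(\lambda L_1L_2/\vt).
\end{equation}
By Cauchy-Schwarz, the square of the left side of (a) is $\lesssim\lambda L_1L_2\vt^{-1}\iint_{\theta_{12}\lesssim\vt}F_1^2F_2^2$. Applying \eqref{sector} to the factor with exponent $p$ proves (a).

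Let $\vt_0=(L_{\max}/\lambda)^{1/2}$ and consider the region $\theta_{12}\le\vt_0$. If $|\xi_0|\gtrsim\max(\lambda_1,\lambda_2)$, then $\xi_1$ and $\xi_2$ lie within an angle $O(\vt_0)$ of the line $\RR\xi_0$. The admissible $\zeta_1$ then have measure $O(\lambda^2\vt_0L_{\min})$, which is \eqref{fibre} with $\vt=\vt_0$. For $\vt_0\ge\frac12$ this bound holds for every $\xi_0$.

In (b), Plancherel's theorem shows that the left side is unchanged when $F_2$ is replaced by $F_2(-\,\cdot)$. So we may assume $\tau_1\tau_2>0$, and then $\theta_{12}\le\frac12$ implies $|\xi_0|\gtrsim\max(\lambda_1,\lambda_2)$. The argument for (a) therefore covers the region $\theta_{12}\le\vt_0$. Summing over dyadic $\vt\ge\vt_0$ gives the constant $\lambda^{1/2+s_0}(L_1L_2)^{1/2}L_{\max}^{-s_0}$. Since $\delta<s_0$, this can be summed in $L_1,L_2$ against the weights in (b).

In (c), for each dyadic $\vt\ge\vt_0$ the three vectors $\xi_j$ lie in a common double sector of aperture $O(\vt)$. Use \eqref{fibre} on each sector of a boundedly overlapping cover. Apply \eqref{sector} to $F_0$, and sum over the sectors by Cauchy-Schwarz in $F_1,F_2$. This yields the same constants as in (b).
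\end{proof}

\begin{proof}[Proof of \eqref{Xest}]
Let $\lambda_1\le\lambda$. If $\lambda_1\le1$, Lemma \ref{product}(b) bounds $\cQ(F_{\lambda_1},G_\lambda)$ in $L^2$ with the constant $\lambda_1^{1/2+s_0}$, which suffices. For $\lambda_1>1$ we test against $H\in X^{1-b}$. By \eqref{nubound}, the total contribution of $\cP$ is bounded by \eqref{Mdef}. It remains to bound the integral of $\nu F_{\lambda_1}(\zeta_1)G_\lambda(\zeta_2)H(\zeta_0)$ over the complement of $\cP$ by
\[
C\lambda_1^{s_0}\|F_{\lambda_1}\|_{X^b_k}\|G_\lambda\|_{X^b_{\bar k}}\|H\|_{X^{1-b}}.
\]

\emph{Case 1: $m_0\sim m_{\max}$.} By \eqref{nubound},
\[
\nu\,m_0^{b-1}\lesssim\lambda_1^{-1/2}\big(m_1^\delta+m_2^\delta+\one_{\lambda_1\theta_{12}^2\ge1}(\lambda_1\theta_{12}^2)^\delta\big).
\]
For the first two terms use Lemma \ref{product}(b) and $b-\delta\ge1-b$. For the third use Lemma \ref{product}(a). The resulting sum is
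\[
\sum_{\vt\gtrsim\lambda_1^{-1/2}}(\lambda_1\vt^2)^\delta\vt^{-2s_0}\lesssim\lambda_1^{s_0}.
\]

\emph{Case 2: $m_j\sim m_{\max}$ for some $j\in\{1,2\}$ with $|\xi_j|\sim\lambda$.} Then $\nu\lesssim\lambda_1^{-1/2}m_j^b$. Pair $H_{\lambda_0}$ with the other input. Use Lemma \ref{product}(b) if that input has exponent $p$, and Lemma \ref{product}(c) otherwise. The resulting constant is $\lambda_1^{-1/2}\min(\lambda_0,\lambda_1)^{1/2+s_0}$. Either $\lambda_0\sim\lambda$, or $\lambda_0\lesssim\lambda_1$, so the sum in $\lambda_0$ is $O(\lambda_1^{s_0})$.

\emph{Case 3: $|\xi_1|\le2^{-10}|\xi_2|$, $m_1\ge4(m_0+m_2)$ and $\tau_0\tau_2<0$.} This is all that remains. Here $m_1\sim\lambda$ and $\theta_{02}\sim1$. Apply Lemma \ref{product}(a) to $G_\lambda$ and $H$. The resulting constant is
\[
\lambda^{-b}\lambda^{1/2}\sum_{1\le L_0,L_2\lesssim\lambda}L_0^\delta L_2^{-\delta}\lesssim1 .\qedhere
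\]
\end{proof}

\section{Estimates along null lines}\label{seclines}

On each of the two parts $\pm\tau>0$ of a null line of direction $\omega$ we have $\p_r(\tau-\kappa)=\frac12\theta^2$. Since $2b>1$, it follows that $\int_{|\xi|\sim\lambda}(m+|\xi|\theta^2)m^{-2b}\,dr\lesssim\lambda$. Cauchy-Schwarz now gives the flux inequality
\begin{equation}\label{flux}
\big\|\cX_\omega\big((m+|\xi|\theta^2)^{1/2}F_\lambda\big)\big\|_{L^2_{z,y}}\lesssim\lambda^{1/2}\|F_\lambda\|_{X^b}.
\end{equation}
Given $\omega$, write $F_\lambda=\sum_QF_{\lambda,Q}$. Here $F_{\lambda,Q}$ is the restriction to the set on which $Q$ is the least element of $\{1,4,16,\dots\}$ with $g_\omega\le\vt$. This set lies in $\Gamma_\omega(\vt)$, so $|y|\le2W$ there. If $Q>1$, then on this set also
\begin{equation}\label{lower}
\vt<2,\qquad 1+|z|+|y|>W/2 .
\end{equation}
By \eqref{gbound} and \eqref{flux},
\begin{equation}\label{piece}
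\|\cX_\omega F_{\lambda,Q}\|_{L^2}\lesssim\vt^{-1}\|F_{\lambda,Q}\|_{X^b}\le\vt^{-1/2}Q^{-8\delta}\fa_\omega(F_\lambda).
\end{equation}

Fix a frequency $\mu$ and a dyadic number $1\le L\lesssim\mu$, and put $Y=(\mu L)^{1/2}$. We consider null lines $\ell$ that satisfy, in the coordinates of their own direction,
\begin{equation}\label{lines}
|z|\lesssim L,\qquad|y|\lesssim Y
\end{equation}
with fixed absolute constants. They come in two kinds of families, each carrying a measure $d\ell$ of total mass $O(1)$.
\begin{itemize}
\item A \emph{parallel family} has $\omega$ and $z$ fixed and $Y/4\le|y|\le2Y$. Here $d\ell=dy/Y$, and we put $I=\{\omega\}$.
\item A \emph{pencil} consists of the lines obeying \eqref{lines} that pass through a fixed point $\zeta_*$ with $|\xi_*|\ge2^9\mu$, and have direction in an arc $I$ of length $\sim Y/|\xi_*|$. Here $d\ell=d\omega/|I|$.
\end{itemize}
Both kinds have the following property. For $|\xi|\le4\mu$ and $W>0$,
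\begin{equation}\label{overlap}
\text{the lines whose spatial projection is within $W$ of $\xi$ have measure }\lesssim W/Y.
\end{equation}
For a pencil this holds because the distance in question is $|\omega^\perp\cdot(\xi-\xi_*)|$. We write $\langle\beta\rangle_I$ for the root mean square of a function $\beta$ over $I$.

Let $C_1$ be a large absolute constant. Split $\cQ=\cQ^{\rm near}+\cQ^{\rm far}$, where in $\cQ^{\rm far}$ the integration is restricted to
\[
|\xi_1||\xi_2|\nu^2>C_1|\xi_0|m_0 .
\]

\begin{lemma}\label{key}
Let $F_j$ be supported in $\lambda_j\le|\xi|<2\lambda_j$ for $j=1,2$. Let $\mu\lesssim\lm=\max(\lambda_1,\lambda_2)$, and put
\[
\beta_\mu(\omega)=(\mu/\lm)^{2\delta}\,\fc_\omega(F_1)\,\fc_\omega(F_2).
\]
Then, for parallel families and for pencils respectively,
\begin{align}
\Big(\int\Big(\int_\ell\cQ(F_1,F_2)_\mu\,dr\Big)^2d\ell\Big)^{1/2}&\lesssim L^{-2\delta}\beta_\mu(\omega),\label{keypar}\\
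\iint_\ell\one_{m\sim L}\,\cQ^{\rm far}(F_1,F_2)_\mu\,dr\,d\ell&\lesssim L^{-2\delta}\langle\beta_\mu\rangle_I .\label{keypen}
\end{align}
\end{lemma}

\begin{proof}
For each line $\ell$, decompose $F_j=\sum F_{j,Q_j}$ relative to its direction $\omega$. By symmetry we need only consider pairs with $\vt_1\ge\vt_2$. Then $\nu\le2\vt_1$, and the contribution of the pair is at most twice
\[
J(\ell)=\vt_1\int_\ell(F_{1,Q_1}*F_{2,Q_2})_\mu\,dr\le\vt_1\big(\cX_\omega F_{1,Q_1}*\cX_\omega F_{2,Q_2}\big)(z,y).
\]
Cut both factors into slabs on which $r$ varies by $\mu$. Each slab of one factor interacts with $O(1)$ slabs of the other. On a slab we may replace $\vt_j^{-1}$ in \eqref{piece} by $\mu^{1/2}=\vt_j^{-1}(Q_j\mu/\lambda_j)^{1/2}$, using Cauchy-Schwarz in $r$. Put
\[
K=(Q_1Q_2)^{-8\delta}\min(1,Q_1Q_2\mu/\lm)^{1/2}\,\fa_\omega(F_1)\fa_\omega(F_2).
\]
Cauchy-Schwarz in $(z_1,y_1)$ and over the slabs gives
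\begin{equation}\label{J1}
J(\ell)\lesssim(\vt_1/\vt_2)^{1/2}K .
\end{equation}
For a parallel family we can use Young's inequality in $y$ instead, together with $|y_j|\le2W_j$. This gives
\begin{equation}\label{J2}
\int J^2\,d\ell\lesssim\frac{\vt_1\min(W_1,W_2)}{\vt_2Y}K^2=\frac{Q_1\lambda_2}{Y\max(W_1,W_2)}K^2 .
\end{equation}
Since $\min(1,x)^{1/2}\le x^{4\delta}$, we also have
\begin{equation}\label{Kbound}
K\lesssim(Q_1Q_2)^{-2\delta}L^{-2\delta}\beta_\mu(\omega)\qquad\text{if }\ \lm Q_1Q_2\gtrsim\mu L ,
\end{equation}
and this bound is summable in $Q_1,Q_2$. Let $C_2$ be large in terms of the constants in \eqref{lines}, and let $C_1\gg C_2$.

\emph{Case 1: $\lm Q_1\le C_2\mu L$.} Then $|\xi_1||\xi_2|\nu^2\lesssim C_2\mu L$, so the pair does not contribute to \eqref{keypen}. In \eqref{keypar} we have $|y|\ge Y/4$, which forces $\max(W_1,W_2)\gtrsim Y$. Thus the fraction in \eqref{J2} is $O(1)$, and \eqref{Kbound} applies.

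\emph{Case 2: $\lm Q_1>C_2\mu L$ and $\lambda_2\le8\lambda_1$.} We claim that $\vt_2\gtrsim\vt_1$. If $Q_1=1$ this follows from $\vt_2\ge\lambda_2^{-1/2}$. If $Q_1>1$, note that $W_1\gg Y\gtrsim|z|+|y|$. Then \eqref{lower} gives $1+|z_2|+|y_2|\gtrsim W_1$. Hence $\vt_2\ge g_\omega(\zeta_2)\gtrsim\min(1,W_1/\lambda_2)\gtrsim\vt_1$. Now \eqref{J1} and \eqref{Kbound} bound the contribution to every single line.

\emph{Case 3: $\lm Q_1>C_2\mu L$ and $\lambda_2>8\lambda_1$.} Here $\lambda_2\sim\mu$, $|\xi_2|\le4\mu$ and $Q_1\gg L$. We sum over $Q_2$ first. Only the part of $F_2$ in the strip $S_\ell=\{|y_2-y|\le2W_1\}$ contributes. By Cauchy-Schwarz, \eqref{gbound} and \eqref{flux},
\[
\sum_{Q_2}J(\ell)\lesssim\big\|(1+|z-z_1|)^{-1/2}\vt_1\cX_\omega F_{1,Q_1}\big\|_{L^2_{z_1,y_1}}\ \mu^{1/2}\|\one_{S_\ell}F_2\|_{X^b}.
\]
Consider the first norm. Where $|z_1|>c_0Q_1$ we have $|z-z_1|\gtrsim Q_1$. By \eqref{piece} and $\vt_1/Q_1=W_1^{-1}$, this part is $\lesssim W_1^{-1/2}Q_1^{-8\delta}\fa_\omega(F_1)$. Where $|z_1|\le c_0Q_1$, we have $W_1/4\le|y_1|\le2W_1$ by \eqref{lower}, since $W_1>Q_1/2$ is large. The definition of $\fb_\omega$ then applies for almost every such $z_1$. It bounds this part by $CW_1^{-1/2}Q_1^{-2\delta}(\log Q_1)^{1/2}\fb_\omega(F_1)$. Thus
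\[
\sum_{Q_2}J(\ell)\lesssim Q_1^{-\delta}\,\fc_\omega(F_1)\,(\mu/W_1)^{1/2}\|\one_{S_\ell}F_2\|_{X^b}.
\]
On the support of $F_2$, all the strips of the family lie in $\Gamma_{\omega'}(C(W_1+Y)/\mu)$ for every $\omega'\in I$. This aperture corresponds to some $Q\gtrsim L$. So \eqref{overlap} and the definition of $\fa$ give
\[
\int\|\one_{S_\ell}F_2\|_{X^b}^2\,d\ell\lesssim\min\Big(1,\frac{W_1}Y\Big)\frac{W_1+Y}\mu L^{-16\delta}\inf_I\fa_{\omega'}(F_2)^2\lesssim\frac{W_1}\mu L^{-16\delta}\inf_I\fa_{\omega'}(F_2)^2 .
\]
For a parallel family $\omega$ is fixed, and summing in $Q_1$ gives \eqref{keypar}. For a pencil, apply Cauchy-Schwarz in $\ell$ and then sum in $Q_1$ to get \eqref{keypen}.
\end{proof}

The next lemma turns bounds on pencils into bounds in $M_k$.

\begin{lemma}\label{schur}
Suppose that for all $\mu$, all $L$ and all pencils,
\[
\iint_\ell\one_{m\sim L}\,mF_\mu\,dr\,d\ell\le L^{-2\delta}\langle\beta_\mu\rangle_I
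\]
for some functions $\beta_\mu$ on $S^1$. Then $\|F\|_{M_k}\lesssim\sum_\mu\|\beta_\mu\|_{L^{k^*}}$.
\end{lemma}

\begin{proof}
Consider the part of \eqref{Mdef} with $\mu\le|\xi_1|<2\mu$ and $m_1\sim L$. Then $L\lesssim\mu$, and \eqref{angles} gives
\[
\theta_{01},\,\theta_{12}\lesssim(L/\mu)^{1/2},\qquad\theta_{02}\lesssim Y/\lambda .
\]
In particular, by \eqref{coords}, the null lines through $\zeta_1$ with directions $\omega(\zeta_0)$ and $\omega(\zeta_2)$ satisfy \eqref{lines}. Partition $S^1$ into arcs $I'$ of length $\sim Y/\lambda$. If $\omega(\zeta_2)\in I'$, then $\omega(\zeta_0)$ lies in a fixed dilate $I$ of $I'$. Let $G^{I'}$ and $H^I$ be the corresponding restrictions of $G_\lambda$ and $H$. Let $\mathcal K\sim Y^{-1}m_1F_\mu(\zeta_1)$ be the kernel in \eqref{Mdef}, restricted to this region.

Fix $\zeta_2$ and write $\zeta_0=(c,0)+r(1,\omega)$ with $\omega=\omega(\zeta_0)$. Then $d\zeta_0\lesssim\lambda\,dr\,d\omega\,dc$ and $m_0=1+|c|\lesssim L$. For fixed $c$, the point $\zeta_1=\zeta_0-\zeta_2$ runs over a pencil with vertex $(c,0)-\zeta_2$. As $\lambda|I|\sim Y$, we obtain
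\[
\int\mathcal K\,m_0^{2b-2}\,d\zeta_0\lesssim L^{-2\delta}\langle\beta_\mu\rangle_I\int_{|c|\lesssim L}(1+|c|)^{2\delta-1}dc\lesssim\langle\beta_\mu\rangle_I .
\]
In the same way $\int\mathcal K\,m_2^{-2b}\,d\zeta_2\lesssim L^{-2\delta}\langle\beta_\mu\rangle_I$ for fixed $\zeta_0$. By Schur's test, the part of \eqref{Mdef} under consideration is at most a constant times
\[
L^{-\delta}\sum_{I'}\langle\beta_\mu\rangle_I\|G^{I'}\|_{X^b}\|H^I\|_{X^{1-b}}\lesssim L^{-\delta}\|\beta_\mu\|_{L^{k^*}}\|G_\lambda\|_{X^b_{\bar k}}\|H\|_{X^{1-b}}.
\]
The last step uses Cauchy-Schwarz in $I'$, H\"older's inequality with $2/k^*+2/\bar k=1$, and the boundedness of averaging over the arcs on $L^{k^*/2}$. It remains to sum in $L$ and $\mu$.
\end{proof}

\begin{proof}[Proof of \eqref{Zest}]
Let $F_1=F_{\lambda_1}$ and $F_2=G_{\lambda_2}$. By \eqref{elliptic} and \eqref{keypar} with $L=Q$,
\[
\fb_\omega\big(m^{-1}\cQ(F_1,F_2)_\mu\big)\lesssim\beta_\mu(\omega).
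\]
By \eqref{keypen} and Lemma \ref{schur}, $\|m^{-1}\cQ^{\rm far}(F_1,F_2)\|_{M_k}\lesssim\sum_\mu\|\beta_\mu\|_{L^{k^*}}$. Now
\[
\sum_{\mu\lesssim\lm}\|\beta_\mu\|_{L^{k^*}}\lesssim\|\fc_\omega(F_1)\|_{L^{k^*}}\|\fc_\omega(F_2)\|_{L^\infty}.
\]
By \eqref{abound}, the sum of this over $\lambda_1,\lambda_2$ is $\lesssim\|F\|_{S_k}\|G\|_{S_p}$.

In $\cQ^{\rm near}$ we have $(m_0/|\xi_0|)^{1/2}m_0^{-1}\nu\lesssim(\lambda_1\lambda_2)^{-1/2}$. Insert $m^{-1}\cQ^{\rm near}(F_1,F_2)$ into \eqref{Mdef}, with test functions $G'_\lambda$ and $H$. We may take $H$ supported in $|\xi|\sim\lambda$. By Lemma \ref{product}(b), the integral is at most a constant times
\begin{multline*}
(\lambda_1\lambda_2)^{-1/2}\|F_1*G'_\lambda\|_{L^2}\|F_2(-\,\cdot)*H\|_{L^2}\\
\lesssim(\lambda_1\lambda_2)^{s_0}\|F_1\|_{X^b_k}\|G'_\lambda\|_{X^b_{\bar k}}\|F_2\|_{X^b_p}\|H\|_{X^{1-b}}.
\end{multline*}
Summing in $\lambda_1,\lambda_2$ finishes the proof.
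\end{proof}

\begin{proof}[Proof of \eqref{Lest}]
Let $F=m^{-2}f(\xi)$, and let $f_\mu$ be the restriction of $f$ to $\mu\le|\xi|<2\mu$. For every line,
\[
\int_\ell\one_{m\gtrsim L}\,mF_\mu\,dr\lesssim L^{-1}\mu^{1/2}\Big(\int_\ell f_\mu^2\,dr\Big)^{1/2}.
\]
For either kind of family and every $\omega\in I$, Cartesian coordinates or polar coordinates about $\xi_*$ give
\[
\iint_\ell f_\mu^2\,dr\,d\ell\lesssim Y^{-1}\|\one_{\Gamma_\omega(CY/\mu)}f_\mu\|_{L^2}^2\lesssim\mu^{-1}\fa_\omega(F_\mu)^2 .
\]
With \eqref{elliptic}, this shows that $\fb_\omega(F_\mu)\lesssim\fa_\omega(F_\mu)$. It also shows that Lemma \ref{schur} applies with $\beta_\mu(\omega)=C\fa_\omega(F_\mu)$. Now use \eqref{abound}.
\end{proof}

This completes the proofs of Theorems \ref{bilinear} and \ref{lwp}.

\section{Norm inflation}

We now prove Theorem \ref{ill}. Fix $E_1,E_2\in\mathfrak g$ with $[E_1,E_2]\ne0$, and abbreviate $B=B^{s,\sigma}_q$.

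\subsection{The case $s\ge0$}
Let $0<\epsilon<\frac12$ and $T=\epsilon$. It is enough to find a solution with $\|U(0)\|_B\lesssim\epsilon$ and $\|U(T)\|_B\gtrsim\epsilon^{-1}$, where the constants do not depend on $\epsilon$.

\emph{Step 1: the background.} If $\chi$ is a real solution of the free wave equation, then $\phi=0$, $A=E_1d\chi$ solves \eqref{mono}--\eqref{lorenz}. Call this solution $\bar U$. It has $\bar u_2=E_1\p_2\chi$ and $\bar v_1=E_1(\p_t-\p_1)\chi$. Take a nonzero $\varphi\ge0$ in $C_c^\infty((1,2))$, and for $\mu\ge1$ set
\[
\chi_\mu(t,x)=\mu^{-2}\int\cos(t|\xi|+x_1\xi_1)\sin(x_2\xi_2)\,\varphi(\xi_1/\mu)\,\varphi(\xi_2/\mu^{1/2})\,d\xi .
\]
This is a free wave of frequency $\sim\mu$, and it is odd in $x_2$. On the support of the integrand $0\le|\xi|-\xi_1\le2$. Hence
\[
\p_2\chi_\mu(t,-t,0)\gtrsim1\qquad\text{for }0\le t\le\tfrac12 .
\]
By Plancherel's theorem, $\|\Omega^j\nabla_{t,x}\chi_\mu(0)\|_{L^2}\lesssim\mu^{j/2-1/4}$ for $j=0,1$. By interpolation, $\|\nabla_{t,x}\chi_\mu(0)\|_B\lesssim\mu^{s+\sigma/2-1/4}$. Put $\chi=\epsilon^{-3}J^{-1}\sum_{j=J+1}^{2J}\chi_{2^j}$. Then
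\begin{equation}\label{background}
\int_0^T\p_2\chi(t,-t,0)\,dt\gtrsim\epsilon^{-2},\qquad\|\bar U(0)\|_B\lesssim\epsilon^{-3}J^{1/q-1}2^{J(s+\sigma/2-1/4)}.
\end{equation}
Under our hypotheses the last quantity tends to $0$ as $J\to\infty$. Fix $J$ so that $\|\bar U(0)\|_B\le\epsilon$.

\emph{Step 2: the transport equation.} Let $\Pi=\Pi_{(1,0)}$ and $\mathcal L=\p_t-\cA(\nabla)-2N(\bar U,\cdot)$. For $a=\Pi a=(a_1,0,0,a_4)$, the equation $\Pi\mathcal La=0$ reads
\[
(\p_t-\p_1)a_1=\tfrac12\big([a_1,\bar v_1]+[\bar u_2,a_4]\big),\qquad(\p_t-\p_1)a_4=[a_4,\bar v_1].
\]
Solve it with $a(0)=(0,0,0,\psi E_2)$, where $\psi\in C_c^\infty(\RR^2)$ is real. Then $a(t,x_1-t,x_2)=\psi(x)e(t,x)$, where $e$ is smooth and does not depend on $\psi$. Since $\chi$ is odd in $x_2$, we have $\bar v_1=0$ on $x_2=0$. So the first component of $e(T,0)$ is
\[
\tfrac12[E_1,E_2]\int_0^T\p_2\chi(t,-t,0)\,dt .
\]
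Choose $d>0$ small and $\psi\ne0$ supported in $\{|x_1|\le d,\ d\le x_2\le2d\}$. By \eqref{background} and continuity,
\begin{equation}\label{growth}
\|a(T)\|_{L^2}\gtrsim\epsilon^{-2}\|\psi\|_{L^2}.
\end{equation}

\emph{Step 3: the exact solution.} Let $n=3\cdot2^j$ with $j\to\infty$, and put
\[
c_n=\epsilon\,n^{-s}(nd)^{-\sigma}\|\psi\|_{L^2}^{-1}.
\]
This sequence is bounded because $s,\sigma\ge0$. From now on, $O(\cdot)$ terms may depend on $\bar U$ and $\psi$, but not on $n$. Let $a'=\frac i2\mathcal La$, so that $\Pi a'=0$, and set
\[
U^{\rm app}=\bar U+c_n\operatorname{Re}\big(e^{in(t+x_1)}(a+n^{-1}a')\big).
\]
We have $1-\cA(1,0)=2(1-\Pi)$, and therefore
\[
\mathcal L\big(e^{in(t+x_1)}(a+n^{-1}a')\big)=n^{-1}e^{in(t+x_1)}\mathcal La'.
\]
Also $N(a,a)=0$ by \eqref{null}. Consider the algebra $\mathcal W=\{f:\widehat f\in L^1\cap L^2\}$. Both the free evolution and multiplication by $e^{inx_1}$ are isometries of $\mathcal W$. Thus $U^{\rm app}$ is $O(1)$ in $\mathcal W$, and it solves \eqref{sys} on $[0,T]$ with an error $O(c_n/n)$ in $\mathcal W$.

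Let $U$ be the smooth solution with the Schwartz data $\bar U(0)+c_na(0)\cos(nx_1)$. By Duhamel's formula, Gronwall's inequality and a continuity argument, for large $n$ it exists on $[0,T]$ and
\begin{equation}\label{wkb}
U(T)=\bar U(T)+c_na(T)\cos\big(n(T+x_1)\big)+O_{L^2}(c_n/n).
\end{equation}

\emph{Step 4: the norms.} Let $\lambda=2^{j+1}$, so that $n$ is the midpoint of $[\lambda,2\lambda)$. The contribution of the other dyadic blocks to $a(t)\cos(n(t+x_1))$ decays faster than any power of $n$. For large $n$ we have $\|\Lambda_\Omega(\psi\cos nx_1)\|_{L^2}\lesssim nd\|\psi\|_{L^2}$. By interpolation,
\[
\|U(0)\|_B\lesssim\epsilon+c_nn^s(nd)^\sigma\|\psi\|_{L^2}\lesssim\epsilon .
\]
For the lower bound put $\Psi=-(nx_2)^{-1}a(T)\sin(n(T+x_1))$, and note that $x_2\sim d$ on its support. Then $\Omega\Psi=a(T)\cos(n(T+x_1))+O_{L^2}(1/n)$, and for large $n$
\[
\|\Lambda_\Omega^{-\sigma}\Omega\Psi\|_{L^2}\le\|\Psi\|_{L^2}^\sigma\|\Lambda_\Omega\Psi\|_{L^2}^{1-\sigma}\lesssim(nd)^{-\sigma}\|a(T)\|_{L^2}.
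\]
Since $P_\lambda\bar U(T)=0$ for large $n$, \eqref{wkb} gives $\langle P_\lambda U(T),\Omega\Psi\rangle=c_n\big(\frac12\|a(T)\|_{L^2}^2+o(1)\big)$. By duality and \eqref{growth},
\[
\|U(T)\|_B\ge\lambda^s\|\Lambda_\Omega^\sigma P_\lambda U(T)\|_{L^2}\gtrsim c_nn^s(nd)^\sigma\|a(T)\|_{L^2}\gtrsim\epsilon^{-1}.
\]

\subsection{The case $s<0$}
Here we use scaling and a transfer from high to low frequencies, a mechanism familiar from \cite{BT}. Let $(\phi^{\rm per},A^{\rm per})(t,x_1)$ be the periodic solution with data $\phi=A_0=0$ and $A_j=E_j\cos x_1$. The equation for $\phi$ is
\[
\p_t\phi+\p_1A_2-\p_2A_1=[A_2,A_1]+[\phi,A_0].
\]
So the mean of $\phi^{\rm per}$ has derivative $\frac12[E_2,E_1]\ne0$ at $t=0$, and this mean is nonzero at all small times $t_0>0$.

Take $\psi\in C_c^\infty((1,5))$ equal to $1$ on $[2,4]$. For large $\rho$ consider the rotationally symmetric data
\[
\phi=A_0=0,\qquad(A_1,A_2)=\psi(|x|/\rho)\cos|x|\,\Big(E_1\frac x{|x|}+E_2\frac{x^\perp}{|x|}\Big).
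\]
All derivatives of these data are bounded uniformly in $\rho$. By finite speed of propagation, the solutions $U^\rho$ exist on a common interval $[0,t_0]$, with $t_0$ as above. Their Higgs fields $\phi^\rho$ are radial. On unit balls centred at $(x_1,0)$ with $\frac52\rho\le x_1\le\frac72\rho$, the data differ from the periodic data by $O(1/\rho)$ in $C^2$. Hence
\[
\phi^\rho(t_0,x)=\phi^{\rm per}(t_0,|x|)+O(1/\rho)\qquad\text{for }\tfrac52\rho\le|x|\le\tfrac72\rho .
\]
Let $\psi_1\ge0$ be a nonzero smooth radial function supported in $\frac52\le|x|\le\frac72$. Then $|\int\phi^\rho(t_0,x)\psi_1(x/\rho)\,dx|\gtrsim\rho^2$ for large $\rho$.

Since $s<0$, we can choose $\beta$ with $\max(0,1+s)<\beta<1/(1-s)$. Put $\rho=n^{1-\beta}$ and $U(t,x)=nU^\rho(nt,nx)$. The data $U(0)$ have $L^2$ norm $O(n^{1-\beta})$ and contain only the angular modes $\pm1$. By non-stationary phase, their Fourier transform on $|\xi|\le n/2$ decays faster than any power of $n$. Thus
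\[
\|U(0)\|_B\lesssim n^{1+s-\beta}\to0 .
\]
At time $T=t_0/n$, test the Higgs field against $\psi_1(n^\beta x)$. The pairing has size $\gtrsim n^{1-2\beta}$, while the norm of the test function in $B^{-s}_{2,q'}$ is $O(n^{-\beta(1+s)})$. Therefore
\[
\|U(T)\|_B\gtrsim n^{1-\beta(1-s)}\to\infty .
\]
This completes the proof of Theorem \ref{ill}. \qed

\end{document}
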